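\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OU}{\Omega_\Upsilon}
\newcommand{\OP}{\Omega'_\Upsilon}
\DeclareMathOperator{\dist}{dist}

\title{\bf Positive multi-bump solutions for a Schr\"odinger--Poisson system in $\R^3$: the optimal range of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system
$$
-\Delta u+(\lambda a(x)+1)u+\phi u=f(u),\qquad -\Delta\phi=u^2\qquad\text{in }\R^3,
$$
where the continuous function $a\ge0$ vanishes on $k$ separated wells. For large $\lambda$, Alves and Yang found a positive solution concentrating on any prescribed set of wells, provided $f$ grows faster than $s^3$. We obtain such solutions down to quadratic growth, with no smallness of the coupling and no condition on the shape of the wells. For $f(s)=s^{p-1}$, $2<p<6$, they exist if and only if $p>3$, and they can be made to converge to a minimizer on the Nehari set of the limit problem if and only if $p\ge4$. For every $p\in(3,4)$ we also construct a well in which the energies of the positive solutions of the limit problem are unbounded below.
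\end{abstract}

\section{Introduction}

Standing waves of a charged quantum particle interacting with its own electrostatic field are described by Schr\"odinger--Poisson systems, see Benci \& Fortunato \cite{BF}. The system studied here is
$$
\left\{\begin{array}{ll}
-\Delta u+(\lambda a(x)+1)u+\phi u=f(u)&\text{in }\R^3,\\
-\Delta\phi=u^2&\text{in }\R^3,
\end{array}\right.\eqno{(SP)_\lambda}
$$
where $a$ is continuous and nonnegative and $\lambda\ge1$ is a large parameter.

The second equation can be eliminated. Write $|\cdot|_p$ and $\|\cdot\|$ for the norms of $L^p(\R^3)$ and $H^1(\R^3)$, and put
$$
\phi_u(x)=\int\frac{u^2(y)}{4\pi|x-y|}\,dy,\qquad D(v)=\iint\frac{v(x)v(y)}{4\pi|x-y|}\,dx\,dy .
$$
The following facts are standard consequences of the Sobolev inequality $|v|_6\le|\nabla v|_2$.

\begin{lemma}\label{coulomb}
$D$ is a nonnegative quadratic form on $L^{6/5}(\R^3)$, and $D(v)\le|v|_{6/5}^2$. For $u\in H^1(\R^3)$, the function $\phi_u\ge0$ is the solution of $-\Delta\phi=u^2$ in $D^{1,2}(\R^3)$, and $|\nabla\phi_u|_2^2=\int\phi_uu^2=D(u^2)$.
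\end{lemma}

Thus $(SP)_\lambda$ becomes
$$
-\Delta u+(\lambda a(x)+1)u+\phi_uu=f(u),\qquad u\in E_\lambda,\eqno{(P)_\lambda}
$$
where $E_\lambda$ is the Hilbert space of all $u\in H^1(\R^3)$ with $\|u\|_\lambda^2=\|u\|^2+\lambda\int au^2<\infty$. Our hypothesis on $a$ is:
\begin{itemize}
\item[$(a_1)$] $a^{-1}(0)=\overline{\Omega}_1\cup\dots\cup\overline{\Omega}_k$, where the $\Omega_j$ are bounded domains with disjoint closures, and every $u\in H^1(\R^3)$ vanishing a.e.\ outside $\overline{\Omega}_j$ belongs to $H_0^1(\Omega_j)$.
\end{itemize}
This is the setting of Alves \& Yang \cite{AY}, who use the boundedness and the last property without listing them. The last property holds, for instance, when $\partial\Omega_j$ is Lipschitz. The function $f$ is continuous, vanishes on $(-\infty,0]$, has primitive $F(s)=\int_0^sf$, and satisfies
\begin{itemize}
\item[$(f_1)$] $f(s)/s\to0$ as $s\to0$;
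\item[$(f_2)$] $f(s)/s^5\to0$ as $s\to\infty$.
\end{itemize}
For a nonempty $\Upsilon\subset\{1,\dots,k\}$ let $\OU=\bigcup_{j\in\Upsilon}\Omega_j$. The limit problem as $\lambda\to\infty$ is
$$
-\Delta u+u+\phi_uu=f(u)\ \text{ in }\OU,\qquad u\in H_0^1(\OU),\eqno{(P)_{\infty,\Upsilon}}
$$
with energy $J(u)=\frac12\|u\|^2+\frac14D(u^2)-\int F(u)$. Writing $u_j=u1_{\Omega_j}$, set
$$
\mathcal M_\Upsilon=\{u\in H_0^1(\OU):\ u_j\ne0,\ J'(u)u_j=0\ \ \forall j\in\Upsilon\},\qquad c_\Upsilon=\inf_{\mathcal M_\Upsilon}J .
$$

Potentials with a deepening well go back to Bartsch \& Wang \cite{BW}. Without the Poisson term, solutions with a bump in each well of a prescribed set were found by Ding \& Tanaka \cite{DT}. Alves \& Yang \cite[Theorem 1.2]{AY} did the same for $(SP)_\lambda$, with limits at the level $c_\Upsilon$, assuming $(f_1)$, $(f_2)$ and both of the conditions
\begin{itemize}
\item[$(f_3)$] $0<\theta F(s)\le sf(s)$ for all $s>0$, with $\theta>4$;
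\item[$(f_4)$] $f(s)/s^3$ is increasing on $(0,\infty)$.
\end{itemize}
For $f(s)=s^{p-1}$ this means $4<p<6$. Later, Ji, Zhang \& R\u adulescu \cite{JZR} treated a magnetic system with a critical term, and Wang, Wang \& Wang \cite{WWW} treated the Bopp--Podolsky system for $4<p<6$.

Below $p=4$, the results known to us do not prescribe the bumps. Steep wells were introduced for this system by Jiang \& Zhou \cite{JZ}. Zhao, Liu \& Zhao \cite{ZLZ} reached $3<p<4$ with a square integrable weight in the Poisson term. Du \cite{Du}, for the potential $\lambda a(x)$, found one positive solution for $2<p<4$ and small coupling, and left open the case of large coupling with $3<p<4$. For a constant potential, Ruiz \cite{Ruiz} showed that the threshold for existence at large coupling is $p=3$.

Our aim is to bring the multi-bump theorem down to that threshold. There are three obstacles.

\medskip
\noindent 1- For $p<4$ the usual argument does not bound Palais--Smale sequences, and the Pohozaev identity is of no help for a merely continuous $a$ and wells of arbitrary shape. We truncate $f$ and remove the truncation with an estimate based on the Morse index (Section 2). For local equations this strategy is due to Bahri \& Lions \cite{BL} and Ramos, Terracini \& Troestler \cite{RTT}.

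\smallskip
\noindent 2- The level $c_\Upsilon$, around which the deformation in \cite{AY} is built, equals $-\infty$ for $3<p<4$. To keep every bump alive we add a singular term to the functional, which vanishes near the critical points that we find (Section 6).

\smallskip
\noindent 3- Since $f$ is only continuous, the Morse index is not defined. We replace it by an inequality on balls that survives approximation.

\medskip
In place of the pair $(f_3)$, $(f_4)$ we need only \emph{one} of the following conditions at infinity. Here $s_0\ge1$ is arbitrary, and $C_*$ is an absolute constant fixed in Section 2.
\begin{itemize}
\item[$(f_3')$] $0<4F(s)\le sf(s)$ for $s\ge s_0$.
\item[$(f_4')$] For some $\sigma\in(1,3]$, the quotient $f(s)/s^\sigma$ is nondecreasing on $[s_0,\infty)$, and $f(s)\ge\kappa s^2$ there, where $\kappa=C_*k(\sigma-1)^{-3/2}$.
\end{itemize}

\begin{theorem}\label{main}
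Suppose $(a_1)$, $(f_1)$, $(f_2)$ and either $(f_3')$ or $(f_4')$. There is $\lambda_0$ such that, for each nonempty $\Upsilon\subset\{1,\dots,k\}$, there is a family $(u_\lambda)_{\lambda\ge\lambda_0}$ of positive solutions of $(P)_\lambda$ with the following property. Every sequence $\lambda_m\to\infty$ has a subsequence along which $u_{\lambda_m}$ converges in $H^1(\R^3)$ to a solution $u$ of $(P)_{\infty,\Upsilon}$, with $u>0$ in $\OU$ and $u=0$ elsewhere. In particular, $(P)_\lambda$ has at least $2^k-1$ positive solutions for large $\lambda$.

If moreover $f(s)/s^3$ is nondecreasing on $(0,\infty)$, the family can be chosen so that every such limit satisfies $J(u)=c_\Upsilon$.
\end{theorem}

This contains the theorem of \cite{AY}. It also covers $s^{p-1}$ for all $3<p<6$, the function $s^2\log(1+s)$, and the borderline case $\mu s^2$ with $\mu\ge C_*k$, whatever the size and shape of the wells. A coupling constant $q>0$ in front of $\phi u$ is removed by the substitution $u\mapsto\sqrt q\,u$. So the theorem holds for every $q$, with $\kappa\sqrt q$ in place of $\kappa$.

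Both assertions of Theorem \ref{main} are sharp among powers.

\begin{theorem}\label{sharp}
Let $f(s)=(s^+)^{p-1}$.
\begin{itemize}
\item[(i)] If $2<p\le3$, then $(P)_\lambda$ has only the zero solution.
\item[(ii)] If $3<p<4$, then $c_\Upsilon=-\infty$ for every $a$ satisfying $(a_1)$ and every $\Upsilon$.
\item[(iii)] For each $p\in(3,4)$ there is a function $a$ satisfying $(a_1)$ with $k=1$ for which $(P)_{\infty,\{1\}}$ has positive solutions $u_m$ with $J(u_m)\to-\infty$.
\end{itemize}
\end{theorem}

Item (i) is the argument of Ruiz \cite{Ruiz}, included for completeness. Item (iii) shows that for $3<p<4$ the least energy assertion cannot be saved by minimizing over solutions only. We do not determine the best $\kappa$, nor whether the monotonicity in $(f_4')$ can be dropped.

From now on $\Upsilon=\{1,\dots,l\}$, after relabelling. We fix smooth bounded open sets $\Omega_j'\supset\overline\Omega_j$, $1\le j\le k$, with disjoint closures, and put
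$$
\OP=\bigcup_{j\in\Upsilon}\Omega'_j,\qquad r_*=\dist(\OU,\R^3\setminus\OP)>0 .
$$
We also fix one of $(f_3')$, $(f_4')$ that holds. We set $\theta=4$ in the first case, and $\theta=\sigma+1$, $K=(\sigma-1)\kappa/2$ in the second.

\section{The limit problem}

\subsection{Preliminary lemmas}

For $s_0\le n<\infty$ define
$$
f_n(s)=f(s)\ \ (s\le n),\qquad f_n(s)=f(n)(s/n)^4\ \ (s\ge n),
$$
and let $f_\infty=f$. Let $F_n$ be the primitive of $f_n$, and let $J_n$ be the functional $J$ with $F_n$ in place of $F$.

\begin{lemma}\label{trunc}
The following hold with constants independent of $n$ and $\delta$.
\begin{itemize}
\item[(i)] For each $\eps>0$, $\ |f_n(s)|\le\min\{\eps|s|+C_\eps|s|^5,\ C_\eps|s|+\eps|s|^5\}$.
\item[(ii)] $sf_n(s)-\theta F_n(s)\ge-C$.
\item[(iii)] For $n<\infty$ and $0<\delta\le\frac1{16}$ there is $f_{n,\delta}\in C^\infty(\R)$ that vanishes on a neighbourhood of $(-\infty,0]$, equals $f_n$ on $[n,\infty)$, and satisfies $|f_{n,\delta}(s)-f_n(s)|\le\delta|s|$. In case $(f_4')$ it also satisfies, with $w=(s-s_0)^+$,
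\begin{equation}\label{convex}
f_{n,\delta}'(s)w^2-f_{n,\delta}(s)w\ge Ks^3-C_0\qquad(s\ge0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bounds hold for $f$ by $(f_1)$ and $(f_2)$. For $s\ge n$, the inequality $f(n)\le C_\eps n+\eps n^5$ gives $0<f_n(s)\le C_\eps s^4+\eps s^5$, which suffices.

(ii) In case $(f_3')$, the function $sf_n-4F_n$ is nonnegative on $[s_0,n]$ and increasing on $[n,\infty)$. In case $(f_4')$, the quotient $f_n(s)/s^\sigma$ is nondecreasing on $[s_0,\infty)$, so $F_n(s)-F(s_0)\le sf_n(s)/(\sigma+1)$ there.

(iii) Let $\varrho$ be a smooth probability density supported in $(0,\tau)$, where $\tau<1$. Multiply
$$
\int e^{-4t}f_n(e^ts)\varrho(t)\,dt
$$
by a smooth cut-off equal to $0$ for $s\le\tau/2$ and to $1$ for $s\ge\tau$. Since $f_n(s)/s$ is continuous and tends to $0$ at $0$, for small $\tau$ the result $f_{n,\delta}$ has the first three properties.

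In case $(f_4')$, on $[s_0,\infty)$ the quotient $f_{n,\delta}(s)/s^\sigma$ is nondecreasing and $f_{n,\delta}(s)\ge\kappa s^2-s/16$. So the left side of \eqref{convex} is at least $f_{n,\delta}(s)\,w\,(\sigma w/s-1)$. This is at least $Ks^3$ for $s\ge s_1$, with $s_1$ independent of $n$ and $\delta$. On $(0,s_1]$ it is uniformly bounded by (i).
\end{proof}

Let $Q=[0,1]^l$. We call a map $\gamma_0(\mathbf t)=\sum_{j=1}^l\gamma_j(t_j)$ on $Q$ \emph{admissible} if each $\gamma_j:[0,1]\to H_0^1(\Omega_j)$ is continuous and bounded in $L^\infty$, $\gamma_j(0)=0$, and
$$
J(\gamma_0(\mathbf t))<0\quad\text{whenever }\max_jt_j=1 .
$$
Its \emph{level} is $\max_QJ\circ\gamma_0$.

\begin{lemma}\label{adm}
There is an admissible map.
\end{lemma}

\begin{proof}
We use the scaling of \cite{Ruiz}. Fix $0\le\psi\in C_c^\infty(B_1)$, $\psi\ne0$, and define the absolute constant $\kappa_1$ by
$$
\tfrac{\kappa_1}3|\psi|_3^3=\tfrac12|\nabla\psi|_2^2+\tfrac14D(\psi^2)+1 .
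$$
We require $C_*\ge\sqrt8\,\kappa_1$. Under either hypothesis we then have $F(s)\ge\kappa_1s^3/3-C$ for $s\ge0$.

Choose balls $B_{1/\tau_0}(x_j)\subset\Omega_j$. Put $\psi_{j,\tau}(x)=\tau^2\psi(\tau(x-x_j))$ for $\tau\ge\tau_0$, and $\psi_{j,\tau}=(\tau/\tau_0)\psi_{j,\tau_0}$ for $0\le\tau\le\tau_0$. Then $|\psi_{j,\tau}|_2^2\le C\tau$ and $J(\psi_{j,\tau})\le-\tau^3+C(1+\tau)$. The wells are at positive distance from each other, so
$$
J\Big(\sum_j\psi_{j,\tau_j}\Big)\le-\sum_j\tau_j^3+C\Big(1+\sum_j\tau_j\Big)^2 .
$$
Take $\gamma_j(t)=\psi_{j,Rt}$ with $R$ large.
\end{proof}

\subsection{An a priori estimate}

For a ball $B=B_r(x)$ let $\eta_B(y)=\min\{1,(2-2|y-x|/r)^+\}$. In case $(f_4')$, we call $B$ \emph{unstable} for a function $0\le u\in H^1(\R^3)$ if
\begin{equation}\label{unstable}
K\int u^3\eta_B^2>C_0|B|+\int u^2|\nabla\eta_B|^2+2(k+1)D(u^2\eta_B).
\end{equation}
Our substitute for a bound on the Morse index is the property
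\begin{itemize}
\item[$(S)$] $\OP$ does not contain $k+1$ pairwise disjoint balls that are unstable for $u$.
\end{itemize}
Since \eqref{unstable} is an open condition, $(S)$ is preserved by convergence in $H^1(\R^3)$. In case $(f_3')$ we agree that every function has property $(S)$.

\begin{proposition}\label{apriori}
For each $b\ge0$ there is $M(b)$, independent of $n$, such that $\|u\|\le M(b)$ for every nonnegative critical point $u\in H_0^1(\OU)$ of $J_n$ that has property $(S)$ and satisfies $J_n(u)\le b$.
\end{proposition}

\begin{proof}
Computing $\theta J_n(u)-J_n'(u)u$ and using Lemma \ref{trunc}(ii), we get
\begin{equation}\label{AR}
\Big(\frac\theta2-1\Big)\|u\|^2\le\theta b+C+\Big(1-\frac\theta4\Big)D(u^2).
\end{equation}
This settles case $(f_3')$. In case $(f_4')$ we have $\frac\theta2-1=\frac{\sigma-1}2$ and $1-\frac\theta4\le\frac12$. It is therefore enough to prove
\begin{equation}\label{Dsmall}
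D(u^2)\le\frac{\sigma-1}2\|u\|^2+C\|u\| .
\end{equation}

Fix a covering of the unit ball by $N$ balls of radius $\frac14$ centred in it, and let $L=4N$. Let $C_1\ge1$ be the absolute constant in \eqref{near} below, and put $\eps_0=(\sigma-1)/(2C_1k)^2$. Since $K=\frac12C_*k(\sigma-1)^{-1/2}$, we can fix the absolute constant $C_*$ so large that
\begin{equation}\label{Kbig}
K>1+4L\eps_0^{-1/2}+2(k+1)L\eps_0^{1/2}.
\end{equation}
Choose $r_0\in(0,r_*/3)$ with $5C_0(2r_0)^6\le\eps_0^{3/2}$. Put
$$
\mu(x,r)=r\int_{B_r(x)}u^2,
$$
and call the pair $(x,r)$ \emph{heavy} if $r\le r_0$ and $\mu(x,r)>\eps_0$. A heavy pair has $r>\eps_0/|u|_2^2$. Also $B_r(x)$ meets $\OU$, so $B_{2r}(x)\subset\OP$.

\medskip
\noindent{\bf Step 1.} \emph{If $(x,r)$ is heavy, then $B_{4r}(x)\cap\OP$ contains an unstable ball.}

Suppose first that $\mu(x,2r)\le L\eps_0$. Let $R=2r$, $B=B_R(x)$ and $Y=R^3\int u^3\eta_B^2$. H\"older's inequality gives $\eps_0<\mu(x,r)\le Y^{2/3}$, and also
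$$
D(u^2\eta_B)\le|u^2\eta_B|_{6/5}^2\le\Big(\int_Bu^2\Big)\Big(\int u^3\eta_B^2\Big)^{2/3}.
$$
Hence $R^3$ times the right side of \eqref{unstable} is at most
$$
5C_0R^6+4L\eps_0+2(k+1)L\eps_0Y^{2/3}\le\big(1+4L\eps_0^{-1/2}+2(k+1)L\eps_0^{1/2}\big)Y .
$$
By \eqref{Kbig} this is less than $KY$, so $B$ is unstable.

Suppose instead that $\mu(x,2r)>L\eps_0$. Cover $B_{2r}(x)$ by $N$ balls of radius $r/2$ centred in it. One of the centres $x'$ satisfies $\mu(x',r/2)\ge\mu(x,2r)/(4N)>\eps_0$. So $(x',r/2)$ is heavy, and $B_{4(r/2)}(x')\subset B_{4r}(x)$. We repeat the argument with this pair, as in the doubling lemma of \cite{PQS}. The radii of heavy pairs are bounded below, so the first case occurs after finitely many steps.

\medskip
\noindent{\bf Step 2.} \emph{There is a nonempty set $Z$ of at most $k$ points such that, with $d=\dist(\cdot,Z)$,}
\begin{equation}\label{light}
\mu(x,r)\le\eps_0\qquad\text{whenever }r\le\min\{r_0,d(x)/12\}.
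\end{equation}

If there is no heavy pair, any single point will do. Otherwise we select heavy pairs $(x_i,r_i)$ successively. At each stage, consider the heavy pairs $(x,r)$ for which $B_{4r}(x)$ misses all the balls $B_{4r_i}(x_i)$ already selected, and select one whose radius is at most twice the infimum of their radii. By Step 1 and $(S)$, the process stops after at most $k$ selections. Let $Z$ be the set of selected centres. Given a heavy pair $(x,r)$, let $i$ be the first index for which $B_{4r_i}(x_i)$ meets $B_{4r}(x)$. Then $r_i\le2r$, so $d(x)<12r$. This proves \eqref{light}.

\medskip
\noindent{\bf Step 3.} \emph{Proof of \eqref{Dsmall}.}

Write $\phi=\phi_u$. By Besicovitch's theorem, $\{0<d<r_0\}$ is covered by balls $B^i=B_{d(y_i)/12}(y_i)$, centred in this set, whose overlap is bounded by an absolute constant. By \eqref{light} and H\"older's inequality, $|u|_{L^{3/2}(B^i)}\le C\sqrt{\eps_0}$. The Sobolev inequality on balls, followed by Hardy's inequality at each point of $Z$, gives
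$$
\sum_i|v|_{L^6(B^i)}^2\le C\int\Big(|\nabla v|^2+\frac{v^2}{d^2}\Big)\le Ck|\nabla v|_2^2\qquad\forall v\in D^{1,2}(\R^3).
$$
All these constants are absolute. Therefore
\begin{equation}\label{near}
\int_{\{d<r_0\}}\phi u^2\le\sum_i|u|_{L^{3/2}(B^i)}|u|_{L^6(B^i)}|\phi|_{L^6(B^i)}\le C_1k\sqrt{\eps_0}\,|\nabla u|_2|\nabla\phi|_2 .
\end{equation}
The set $A=\OU\cap\{d\ge r_0\}$ is covered by balls of radius $r_0/12$ centred in $A$, whose number is bounded in terms of $r_0$ and $\OU$. So \eqref{light} gives $|u|_{L^2(A)}\le C$, and
$$
\int_A\phi u^2\le|\phi|_6\,|u|_{L^2(A)}^{3/2}\,|u|_6^{1/2}\le C|\nabla\phi|_2|\nabla u|_2^{1/2}.
$$
Adding the two estimates and using Lemma \ref{coulomb}, we find
$$
D(u^2)^{1/2}\le\tfrac12\sqrt{\sigma-1}\,\|u\|+C\|u\|^{1/2}.
$$
Squaring gives \eqref{Dsmall}.
\end{proof}

\section{A penalized problem}

We modify the nonlinearity away from the chosen wells, following del Pino \& Felmer \cite{dPF} and \cite{DT,AY}. Fix $\alpha\in(0,\frac12)$ with $|f(s)|\le s/16$ on $[0,2\alpha]$. Fix a smooth $\beta:\R\to[0,1]$ equal to $1$ for $s\le\alpha$ and to $0$ for $s\ge2\alpha$. Let $f_{n,0}=f_n$; when $n=\infty$, only $\delta=0$ is allowed. Define
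$$
g(x,s)=\begin{cases}f_{n,\delta}(s),&x\in\OP,\\ \beta(s)f_{n,\delta}(s),&x\notin\OP,\end{cases}\qquad G(x,s)=\int_0^sg(x,t)\,dt .
$$
Then
\begin{equation}\label{outside}
|g(x,s)|\le|s|/8\qquad(x\notin\OP).
\end{equation}
The solutions of
$$
-\Delta u+(\lambda a(x)+1)u+\phi_uu=g(x,u),\qquad u\in E_\lambda,\eqno{(A_{\lambda,n,\delta})}
$$
are the critical points of
$$
I(u)=I_{\lambda,n,\delta}(u)=\tfrac12\|u\|_\lambda^2+\tfrac14D(u^2)-\int G(x,u).
$$
Testing with the negative part shows that they are nonnegative.

Put $N_j(u)=\int_{\Omega_j'}(|\nabla u|^2+u^2)$. By Lemma \ref{trunc}, $|g(x,s)|\le|s|/8+C|s|^5$. Hence there is $\rho\in(0,1)$, independent of $\lambda,n,\delta$, such that
\begin{equation}\label{rho}
N_j(u)\le2\rho\quad\Longrightarrow\quad\int_{\Omega_j'}|g(x,u)u|\le\tfrac14N_j(u)\ \text{ and }\ \int_{\Omega_j'}|G(x,u)|\le\tfrac14N_j(u).
\end{equation}
Together with \eqref{outside}, this gives
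\begin{equation}\label{Ipos}
I(u)\ge0\qquad\text{if }N_j(u)\le2\rho\text{ for all }j\in\Upsilon .
\end{equation}
For $n<\infty$ and $x\in\OP$, the function $sg(x,s)-4G(x,s)$ is increasing on $[n,\infty)$. So there is $C_n>0$, independent of $\lambda$ and $\delta$, with
\begin{equation}\label{coercive}
4I(u)-I'(u)u=\|u\|_\lambda^2+\int\big(g(x,u)u-4G(x,u)\big)\ge\tfrac12\|u\|_\lambda^2-C_n .
\end{equation}

All our compactness arguments use the next lemma.

\begin{lemma}\label{compact}
Fix $n$ and $\delta$. If $u_m\rightharpoonup u$ in $H^1(\R^3)$ and $v_m=u_m-u$, then
$$
\int\big(g(x,u_m)-\phi_{u_m}u_m\big)v_m\le\tfrac18|v_m|_2^2+o(1).
$$
\end{lemma}

\begin{proof}
The sequence $(v_m)$ is bounded in $H^1$ and tends to $0$ in $L^p_{loc}$ for $p<6$. Hence $|uv_m|_1\to0$ and $|uv_m|_{6/5}\to0$. As $(\phi_{u_m})$ is bounded in $L^6$,
$$
\int\phi_{u_m}u_mv_m\ge\int\phi_{u_m}uv_m=o(1).
$$
The bound $|g(x,s)|\le C_\eps|s|+\eps|s|^5$, valid for each $\eps>0$, gives $\int_{\OP}g(x,u_m)v_m\to0$. Outside $\OP$ we have $|g(x,u_m)v_m|\le\frac18(v_m^2+|uv_m|)$ by \eqref{outside}.
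\end{proof}

\section{Compactness as $\lambda\to\infty$}

\begin{proposition}\label{limit}
Fix $n\in[s_0,\infty]$. Let $\lambda_m\to\infty$, and let $u_m$ solve $(A_{\lambda_m,n,0})$ with $\|u_m\|_{\lambda_m}$ bounded. Then there is a nonnegative critical point $u\in H_0^1(\OU)$ of $J_n$ such that, along a subsequence,
$$
\|u_m-u\|_{\lambda_m}\to0\qquad\text{and}\qquad I_{\lambda_m,n,0}(u_m)\to J_n(u).
$$
\end{proposition}

\begin{proof}
We may assume that $u_m\rightharpoonup u$ in $H^1(\R^3)$ and $u_m\to u$ a.e. Fatou's lemma gives $\int au^2=0$, so $u\in H_0^1(\Omega_1\cup\dots\cup\Omega_k)$ by $(a_1)$. Let $v_m=u_m-u$. Since $au=0$, we have $\langle u,v_m\rangle_{\lambda_m}=\langle u,v_m\rangle_{H^1}\to0$. Testing the equation with $v_m$ and applying Lemma \ref{compact}, we obtain $\|v_m\|_{\lambda_m}^2\le\frac18|v_m|_2^2+o(1)$. Thus $\|v_m\|_{\lambda_m}\to0$.

In the limit, $-\Delta u+u+\phi_uu=g(x,u)$ in each $\Omega_j$. For $j\notin\Upsilon$, testing with $u1_{\Omega_j}$ and using \eqref{outside} gives $u=0$ in $\Omega_j$. In $\OU$ we have $g=f_n$. The convergence of the energies follows from the strong convergence and $\|u\|_{\lambda_m}=\|u\|$.
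\end{proof}

\section{Uniform bounds for the penalized solutions}

\begin{proposition}\label{sup}
{\rm(i)} For each $M$ there is $T(M)$, independent of $\lambda$ and $n$, such that every solution of $(A_{\lambda,n,0})$ with $\|u\|\le M$ satisfies $u\le T(M)$.

{\rm(ii)} Along the subsequence in Proposition \ref{limit}, $u_m\to0$ uniformly on $\R^3\setminus\OP$.
\end{proposition}

\begin{proof}
(i) We argue as Brezis \& Kato \cite{BK}. For $t>0$ let $z=u\min\{u,t\}^2$. Testing with $u\min\{u,t\}^4$ and using Lemma \ref{trunc}(i), we get
$$
|z|_6^2\le|\nabla z|_2^2\le2\int(C_\eps+\eps u^4)z^2\le2C_\eps M^6+2\eps M^4|z|_6^2 .
$$
Take $\eps=1/(4M^4)$ and let $t\to\infty$. This bounds $|u|_{18}$, hence $|u|_{10}$ and $|f_n(u)|_2$, in terms of $M$. Since $-\Delta u+u\le|f_n(u)|$, we have $u\le(1-\Delta)^{-1}|f_n(u)|$. The right side is bounded in $H^2(\R^3)\subset L^\infty(\R^3)$.

(ii) By (i) and Lemma \ref{trunc}(i), $-\Delta u_m\le Cu_m$ with $C$ independent of $m$. If $x\notin\OP$, then $u=0$ on $B_{r_*}(x)$. The local estimate for subsolutions \cite[Theorem 8.17]{GT} gives
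$$
u_m(x)\le C|u_m|_{L^2(B_{r_*}(x))}\le C|u_m-u|_2,
$$
with $C$ independent of $x$ and $m$.
\end{proof}

\section{A minimax value that keeps every bump}

In this section $n<\infty$ and $b\ge0$ are fixed. For $t>0$ let
$$
h(t)=-\big((\rho/t-1)^+\big)^3 .
$$
This function is $C^2$ and vanishes for $t\ge\rho$. Moreover
\begin{equation}\label{h}
th'(t)\ge3|h(t)|\quad(t>0),\qquad th'(t)\ge6\quad(0<t\le\rho/2).
\end{equation}
On the open set $\mathcal O=\{u\in E_\lambda:N_j(u)>0\ \forall j\in\Upsilon\}$ define
$$
\Phi(u)=I(u)+\sum_{j\in\Upsilon}h(N_j(u)).
$$

\begin{lemma}\label{PS}
There are $\Lambda_n$ and $M_n$, independent of $\delta$, such that for all $\lambda\ge\Lambda_n$:
\begin{itemize}
\item[(i)] every sequence along which $\Phi$ is bounded and $\Phi'\to0$ has a subsequence converging to a point of $\mathcal O$;
\item[(ii)] if $\Phi'(u)=0$ and $\Phi(u)\le b+1$, then $\|u\|_\lambda\le M_n$ and $N_j(u)>2\rho$ for all $j\in\Upsilon$. In particular $\Phi=I$ near $u$.
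\end{itemize}
\end{lemma}

\begin{proof}
Take $\zeta_1,\dots,\zeta_k\in C_c^\infty(\R^3,[0,1])$ with disjoint supports and $\zeta_j=1$ on $\Omega_j'$. The function $a$ has a positive lower bound on the support of $\nabla\zeta_j$, so $\int u^2|\nabla\zeta_j|^2\le C\lambda^{-1}\|u\|_\lambda^2$.

Let $u\in\mathcal O$ and $j\in\Upsilon$, and write $N_j=N_j(u)$. Suppose that $N_j\le2\rho$. By \eqref{outside} and \eqref{rho},
$$
I'(u)(\zeta_j^2u)\ge\|\zeta_ju\|_\lambda^2-\int u^2|\nabla\zeta_j|^2-\int g(x,u)u\zeta_j^2\ge\tfrac12N_j-C\lambda^{-1}\|u\|_\lambda^2 .
$$
Also $N_i'(u)(\zeta_j^2u)$ equals $2N_j$ for $i=j$ and $0$ for $i\ne j$. Hence, with $C_2$ independent of $\lambda$ and $\delta$,
\begin{equation}\label{push}
\tfrac12N_j+2N_jh'(N_j)\le C_2\big(\|\Phi'(u)\|\,\|u\|_\lambda+\lambda^{-1}\|u\|_\lambda^2\big)\qquad\text{if }N_j\le2\rho .
\end{equation}
On the other hand, \eqref{coercive} and \eqref{h} give
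$$
4\Phi(u)-\Phi'(u)u\ge\tfrac12\|u\|_\lambda^2-C_n-4\sum_{j\in\Upsilon}N_jh'(N_j).
$$
Only indices with $N_j<\rho$ contribute to the sum, and \eqref{push} applies to them. For $\lambda\ge8kC_2$ we conclude that
\begin{equation}\label{bound}
\tfrac14\|u\|_\lambda^2\le4\Phi(u)+C_n+(1+2kC_2)\|\Phi'(u)\|\,\|u\|_\lambda\qquad\forall u\in\mathcal O .
\end{equation}
Put $M_n^2=16(b+1)+4C_n$ and $\Lambda_n=\max\{1,\,8kC_2,\,5C_2M_n^2/\rho\}$.

(i) Such a sequence $(u_m)$ is bounded by \eqref{bound}. Then $I(u_m)$ is bounded, and so is each $h(N_j(u_m))$, because $h\le0$. Thus $N_j(u_m)$ stays away from $0$, and the numbers $h'(N_j(u_m))\ge0$ are bounded. Assume $u_m\rightharpoonup u$ and let $v_m=u_m-u$. We have $N_j'(u_m)v_m=2N_j(v_m)+o(1)$, so Lemma \ref{compact} gives
$$
o(1)=\Phi'(u_m)v_m\ge\tfrac78\|v_m\|_\lambda^2+o(1).
$$
Hence $u_m\to u$ and $u\in\mathcal O$.

(ii) The bound $\|u\|_\lambda\le M_n$ follows from \eqref{bound}. If $N_j\le2\rho$, then the right side of \eqref{push} is at most $\rho/5$, while by \eqref{h} the left side is at least $\rho/4$. This is impossible.
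\end{proof}

We shall use the index estimate of Lazer \& Solimini \cite{LS}; see also \cite[Chapter 10]{Gh}.

\begin{theorem}[\cite{LS,Gh}]\label{LSthm}
Let $\Psi$ be a $C^2$ functional on a Hilbert space $H$, let $\gamma_0\in C(Q,H)$ with $Q=[0,1]^l$, and let
$$
c=\inf\Big\{\max_Q\Psi\circ\gamma:\ \gamma\in C(Q,H),\ \gamma=\gamma_0\text{ on }\partial Q\Big\}.
$$
Suppose that $c>\max_{\partial Q}\Psi\circ\gamma_0$, that $\Psi$ satisfies the Palais--Smale condition at all levels near $c$, and that $\Psi''$ is Fredholm at each critical point of level $c$. Then $\Psi$ has a critical point of level $c$ with Morse index at most $l$.
\end{theorem}

\begin{proposition}\label{exist}
Let $\gamma_0$ be admissible, of level at most $b$, with $|\gamma_0(\mathbf t)|_\infty\le n$ on $Q$. For each $\lambda\ge\Lambda_n$, problem $(A_{\lambda,n,0})$ has a solution $u$ with property $(S)$ such that
$$
\|u\|_\lambda\le M_n,\qquad I_{\lambda,n,0}(u)\le b,\qquad N_j(u)\ge2\rho\quad\forall j\in\Upsilon .
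$$
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{A critical point for small $\delta>0$.}

We have $|\partial_sg(x,s)|\le C_{n,\delta}|s|^3$, so $I$ is $C^2$, and
$$
I''(u)(v,v)=\|v\|_\lambda^2+\int\big(\phi_u-\partial_sg(x,u)\big)v^2+2D(uv).
$$
Here $\phi_u\in L^6$, $\partial_sg(x,u)\in L^{5/3}$, and $v\mapsto uv$ is compact from $H^1$ to $L^{6/5}$. So $I''(u)$ is a compact perturbation of the identity.

Set $\Psi=e^\Phi$ on $\mathcal O$ and $\Psi=0$ elsewhere. The function $e^h$, extended by zero, is $C^2$ on $\R$. Hence $\Psi=e^I\prod_je^{h(N_j)}$ is $C^2$ on $E_\lambda$. By Lemma \ref{PS}(i) it satisfies the Palais--Smale condition at all positive levels. Let $c$ be its minimax value as in Theorem \ref{LSthm}.

On $Q$ we have $|I\circ\gamma_0-J\circ\gamma_0|\le C\delta$, so $c\le e^{b+C\delta}$. Take $\delta$ so small that $C\delta\le1$ and $I(\gamma_0(\mathbf t))<0$ whenever $\max_jt_j=1$. Then $\Psi\circ\gamma_0<1$ on the faces $t_j=1$, while $\Psi\circ\gamma_0=0$ on the faces $t_j=0$. Moreover $I(\gamma_j(1))<0$, so $N_j(\gamma_j(1))>2\rho$ by \eqref{Ipos}.

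Let $\gamma=\gamma_0$ on $\partial Q$. The function $N_j\circ\gamma-\rho$ is negative on the face $t_j=0$ and positive on the face $t_j=1$. By Miranda's theorem \cite{Mi}, there is $\mathbf t\in Q$ with $N_j(\gamma(\mathbf t))=\rho$ for all $j\in\Upsilon$. By \eqref{Ipos}, $\Psi(\gamma(\mathbf t))\ge1$. Therefore $c\ge1>\max_{\partial Q}\Psi\circ\gamma_0$.

By Lemma \ref{PS}(ii), $\Psi=e^I$ near every critical point $u$ of level $c$, so $\Psi''(u)=cI''(u)$ is Fredholm. Theorem \ref{LSthm} now gives a critical point $u_\delta$ of $I$, of Morse index at most $l\le k$, with
$$
\|u_\delta\|_\lambda\le M_n,\qquad I(u_\delta)\le b+C\delta,\qquad N_j(u_\delta)>2\rho\quad\forall j\in\Upsilon .
$$

\noindent{\bf Step 2.} \emph{The function $u=u_\delta$ has property $(S)$.}

Only case $(f_4')$ needs proof. Suppose that $B^0,\dots,B^k\subset\OP$ are disjoint unstable balls. Let $\eta_i=\eta_{B^i}$, $w=(u-s_0)^+$ and $W=\lambda a+1+\phi_u$. Testing the equation with $w\eta_i^2$, and then using $0\le w\le u$ and \eqref{convex}, we get
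\begin{align*}
q_i&:=\int|\nabla(w\eta_i)|^2+\int\big(W-f_{n,\delta}'(u)\big)w^2\eta_i^2\\
&=\int w^2|\nabla\eta_i|^2-\int W(u-w)w\eta_i^2-\int\big(f_{n,\delta}'(u)w^2-f_{n,\delta}(u)w\big)\eta_i^2\\
&\le\int u^2|\nabla\eta_i|^2-K\int u^3\eta_i^2+C_0|B^i| .
\end{align*}
Let $v=\sum_i\xi_iw\eta_i$ with $0\ne\xi\in\R^{k+1}$. Since $D$ is a nonnegative form with a positive kernel, $D(uv)\le(k+1)\sum_i\xi_i^2D(u^2\eta_i)$. So \eqref{unstable} gives
$$
I''(u)(v,v)\le\sum_i\xi_i^2\big(q_i+2(k+1)D(u^2\eta_i)\big)<0 .
$$
The Morse index would be at least $k+1$, a contradiction.

\medskip
\noindent{\bf Step 3.} \emph{The limit $\delta\to0$.}

Since $|f_{n,\delta}(s)-f_n(s)|\le\delta|s|$, we have $I_{\lambda,n,0}'(u_\delta)\to0$ and $I_{\lambda,n,0}(u_\delta)\le b+o(1)$. Along a sequence, $u_\delta\rightharpoonup u$ in $E_\lambda$. Testing with $u_\delta-u$ and using Lemma \ref{compact} shows that the convergence is strong. The limit has all the stated properties.
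\end{proof}

\section{Proof of Theorem \ref{main}}

We first remove the truncation and the penalization.

\begin{proposition}\label{true}
Suppose that there is an admissible map of level at most $b$. Then for all large $\lambda$ there is a positive function $u_\lambda$ that solves both $(P)_\lambda$ and $(A_{\lambda,\infty,0})$, with
$$
\|u_\lambda\|_\lambda\le M(b)+1,\qquad I_{\lambda,\infty,0}(u_\lambda)\le b,\qquad N_j(u_\lambda)\ge2\rho\quad\forall j\in\Upsilon .
$$
\end{proposition}

\begin{proof}
Let $\gamma_0$ be the map. The constants in Propositions \ref{apriori} and \ref{sup}(i) do not depend on $n$. So we can fix a finite $n\ge s_0$ with
$$
n\ge T(M(b)+1)\qquad\text{and}\qquad n\ge\sup_Q|\gamma_0(\mathbf t)|_\infty .
$$
For $\lambda\ge\Lambda_n$ let $u_\lambda$ be given by Proposition \ref{exist}. We claim that, for all large $\lambda$,
\begin{equation}\label{claim}
\|u_\lambda\|_\lambda\le M(b)+1\qquad\text{and}\qquad u_\lambda\le\alpha\ \text{ on }\R^3\setminus\OP .
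\end{equation}
Suppose that this fails along a sequence $\lambda_m\to\infty$. By Proposition \ref{limit}, a subsequence satisfies $\|u_{\lambda_m}-u\|_{\lambda_m}\to0$, where $u\ge0$ is a critical point of $J_n$ with $J_n(u)\le b$. It inherits property $(S)$, so $\|u\|\le M(b)$ by Proposition \ref{apriori}. Together with Proposition \ref{sup}(ii), this gives \eqref{claim} for large $m$, a contradiction.

By \eqref{claim} and Proposition \ref{sup}(i), $u_\lambda\le n$. Hence $g(x,u_\lambda)=f(u_\lambda)$ and $G(x,u_\lambda)=F(u_\lambda)$ everywhere, both for this $n$ and for $n=\infty$. The functions $f(u_\lambda)/u_\lambda$ and $\phi_{u_\lambda}$ are bounded, so the strong maximum principle gives $u_\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{adm} and Proposition \ref{true} provide the family $(u_\lambda)$. There are finitely many sets $\Upsilon$, so one $\lambda_0$ serves for all of them. If $\lambda_m\to\infty$, Proposition \ref{limit} with $n=\infty$ gives a subsequence converging in $H^1(\R^3)$ to a solution $u\ge0$ of $(P)_{\infty,\Upsilon}$. It is bounded by Proposition \ref{sup}(i). For $j\in\Upsilon$ we have $N_j(u)\ge2\rho$, so $u>0$ in $\Omega_j$ by the strong maximum principle. It also follows that $N_j(u_\lambda)\to0$ for $j\notin\Upsilon$. Thus different sets $\Upsilon$ give different solutions for large $\lambda$.

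Now assume that $f(s)/s^3$ is nondecreasing on $(0,\infty)$. Then $F(ts)-F(s)\ge\frac14(t^4-1)f(s)s$ for all $t\ge0$ and $s\in\R$. The set $\mathcal M_\Upsilon$ is nonempty by the first part. For $w\in\mathcal M_\Upsilon$ put $d_{ij}=\int\phi_{w_i}w_j^2$, so that $\int f(w_j)w_j=\|w_j\|^2+\sum_id_{ij}$. For all $t_j\ge0$ we obtain
\begin{equation}\label{fibre}
J\Big(\sum_jt_jw_j\Big)\le J(w)-\frac14\sum_j(t_j^2-1)^2\|w_j\|^2-\frac18\sum_{i,j}(t_i^2-t_j^2)^2d_{ij}.
\end{equation}
Taking all $t_j=0$ shows that $c_\Upsilon\ge0$.

Given $\nu\in\mathbb N$, choose $w\in\mathcal M_\Upsilon$ with $J(w)<c_\Upsilon+1/\nu$. Choose $R$ so that the right side of \eqref{fibre} is negative when $\max_jt_j=R$. If $\tilde w_j\in C_c^\infty(\Omega_j)$ is close enough to $w_j$, then $\mathbf t\mapsto\sum_jRt_j\tilde w_j$ is admissible, of level at most $c_\Upsilon+1/\nu$. Proposition \ref{true} gives solutions $u_\lambda^\nu$ of energy at most $c_\Upsilon+1/\nu$ for $\lambda\ge\lambda^\nu$. We may take $\lambda^\nu$ increasing to $\infty$, and we may use the constant $M(c_\Upsilon+1)$ for every $\nu$.

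Set $u_\lambda=u_\lambda^\nu$ for $\lambda^\nu\le\lambda<\lambda^{\nu+1}$. The first paragraph applies to this family. Each limit $u$ lies in $\mathcal M_\Upsilon$ and satisfies $J(u)\le c_\Upsilon$. Hence $J(u)=c_\Upsilon$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\subsection{Items (i) and (ii)}

(i) A solution $u$ is nonnegative, and $u^p\le u^2+u^3$. Testing the equation and $-\Delta\phi_u=u^2$ with $u$, we find
$$
|\nabla u|_2^2+|\nabla\phi_u|_2^2\le\int u^3=\int\nabla\phi_u\cdot\nabla u\le\tfrac12\big(|\nabla u|_2^2+|\nabla\phi_u|_2^2\big).
$$
So $u=0$.

\medskip
(ii) From now on $3<p<4$. For a large amplitude $A$ we put
\begin{equation}\label{scale}
r=A^{(p-4)/2},\qquad\text{so that}\qquad A^4r^5=A^pr^3,\qquad A^2r=A^{6-2p}\cdot A^pr^3 .
\end{equation}
As $A\to\infty$ we have $r\to0$, $A^{6-2p}\to0$ and $A^pr^3=A^{(5p-12)/2}\to\infty$.

Take $0\le\psi\in C_c^\infty(\R^3)$, multiplied by a constant so that $D(\psi^2)=|\psi|_p^p>0$. Fix $x_j\in\Omega_j$ and let $u=\sum_{j\in\Upsilon}t_jA\psi((x-x_j)/r)$. The interaction between different wells is $O(A^4r^6)$. Hence, as $A\to\infty$, uniformly for bounded $t_j\ge0$,
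$$
\frac{J'(u)u_j}{A^pr^3|\psi|_p^p}\to t_j^4-t_j^p,\qquad\frac{J(u)}{A^pr^3|\psi|_p^p}\to\sum_j\Big(\frac{t_j^4}4-\frac{t_j^p}p\Big).
$$
Choose $\eps\in(0,1)$ with $t^4/4<t^p/p$ on $[1-\eps,1+\eps]$. For large $A$, Miranda's theorem gives $t_j$ in this interval with $u\in\mathcal M_\Upsilon$. For these functions $J(u)\to-\infty$. \qed

\subsection{A well with no least energy solution}

We first construct solutions of very negative energy for an equation with an extra potential $V\ge0$. Then we imitate $V$ by small holes. If $u\in H_0^1(O)$ solves
\begin{equation}\label{withV}
-\Delta u+(1+V)u+\phi_uu=(u^+)^{p-1}\quad\text{in }O,
\end{equation}
its energy equals
$$
\mathcal E(u)=\Big(\frac12-\frac1p\Big)|u^+|_p^p-\frac14D(u^2),
$$
an expression in which $V$ does not appear. We call $u$ \emph{nondegenerate} if the linearization of \eqref{withV} at $u$ has trivial kernel in $H_0^1(O)$.

\begin{lemma}\label{shell}
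Let $\ell>0$. For every small $r>0$ there are an open spherical shell $\Sigma_r\subset B_{2r}(0)$ and a potential $0\le V\in L^\infty(\Sigma_r)$ such that \eqref{withV} has a nondegenerate positive solution in $\Sigma_r$ with $\mathcal E<-\ell$.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{A profile.} The solution of $P''=P-P^{p-1}$ with $P(0)=0$, $P'(0)=1$ increases to a maximum larger than $1$ and then decreases. Stop it shortly after the maximum, at a point where $P>1$ and $P'<0$. Continue it in a $C^1$ way by a convex parabola that reaches the value $1$ with slope $0$, and afterwards by the constant $1$. The resulting $P\in C^{1,1}([0,\infty))$ is positive on $(0,\infty)$, the quotient $P''/P$ is bounded, and
\begin{equation}\label{profile}
P''/P\ge1-P^{p-2}\quad\text{a.e.}
\end{equation}

\noindent{\bf Step 2.} \emph{A solution.} Since $p<4$, we can fix $\tau\in(0,1)$ with $\frac12-\frac1p<\frac14(1+\tau)^{-p}$. Define $c,\omega>0$ by
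$$
\omega=\Big(\frac c{1+\tau}\Big)^{p-2}=(1+\tau)\tau c^2 .
$$
Let $\Sigma=\{1<|x|<1+\tau\}$ and $w_0=c|x|^{-1}1_\Sigma$. Then $|w_0|_2^2=4\pi\tau c^2$. By Newton's theorem and the definition of $\omega$, on $\Sigma$ we have
$$
\frac\omega{(1+\tau)^2}\le\phi_{w_0}\le\frac\omega{1+\tau},\qquad\omega\le w_0^{p-2}\le(1+\tau)^{p-2}\omega .
$$
Hence $D(w_0^2)\ge(1+\tau)^{-p}|w_0|_p^p$, and so $\mathcal E(w_0)<0$.

For small $\eps>0$ put $w_\eps=w_0\,P(\dist(x,\partial\Sigma)/\eps)\in H_0^1(\Sigma)\cap W^{2,\infty}(\Sigma)$. Recall that $\Delta(U(|x|)/|x|)=U''(|x|)/|x|$. So $\Delta w_\eps/w_\eps$ is bounded, and \eqref{profile} gives
$$
\omega\eps^2\,\frac{\Delta w_\eps}{w_\eps}+w_\eps^{p-2}\ge\omega\quad\text{in }\Sigma .
$$
As $\eps\to0$, $w_\eps\to w_0$ pointwise and boundedly. Hence $\phi_{w_\eps}\to\phi_{w_0}$ uniformly and $\mathcal E(w_\eps)\to\mathcal E(w_0)$.

Given $r$, define $A$ by \eqref{scale} and $\eps$ by $\omega\eps^2=A^{6-2p}$. Put $\Sigma_r=r\Sigma$ and $u(x)=Aw_\eps(x/r)$. For each $t>0$, the function $tu$ solves \eqref{withV} in $\Sigma_r$ with the bounded potential
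$$
V_t=\frac{\Delta u}u+t^{p-2}u^{p-2}-t^2\phi_u-1 .
$$
For small $r$ we have
$$
V_1\ge A^{p-2}\big(\omega-\sup_\Sigma\phi_{w_\eps}\big)-1\ge1,\qquad\mathcal E(u)=A^pr^3\mathcal E(w_\eps)<-\ell .
$$
So $V_t\ge0$ and $\mathcal E(tu)<-\ell$ for all $t$ near $1$.

\medskip
\noindent{\bf Step 3.} \emph{Nondegeneracy.} The linearization at $tu$, with potential $V_t$, is the self-adjoint Dirichlet operator
$$
\mathcal L_tv=-\Delta v+\frac{\Delta u}u\,v-(p-2)t^{p-2}u^{p-2}v+2t^2u\,(-\Delta_{\R^3})^{-1}(uv).
$$
The operator $\mathcal L_0$ annihilates the positive function $u$. So $0$ is its first eigenvalue, and this eigenvalue is simple. For small $t>0$ the second eigenvalue of $\mathcal L_t$ is therefore positive. The first one is negative, because $p-2<2$ and
$$
\langle\mathcal L_tu,u\rangle=-(p-2)t^{p-2}|u|_p^p+2t^2D(u^2).
$$
Thus $\mathcal L_t$ is invertible for small $t>0$. By the analytic Fredholm theorem it is invertible for all $t$ outside a discrete subset of $(0,\infty)$. Choose such a $t$ near $1$.
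\end{proof}

Let $B$ be the unit ball, $X=L^4(B)$ and $X'=L^{4/3}(B)$. For an open set $O\subset B$ and $0\le V\in L^\infty(O)$, let $R_{O,V}\in\mathcal L(X',X)$ be the solution operator of $-\Delta+V$ in $H_0^1(O)$. Write $R_O=R_{O,0}$. These operators are uniformly bounded from $H^{-1}(B)$ to $H_0^1(B)$, and the embeddings $X'\subset H^{-1}(B)$ and $H_0^1(B)\subset X$ are compact. Consequently, if a sequence of them converges weakly in $H_0^1(B)$ at each element of $X'$, then it converges in the norm of $\mathcal L(X',X)$.

The map $\mathcal G(u)=(u^+)^{p-1}-u-\phi_uu$ is $C^1$ from $X$ to $X'$, and \eqref{withV} reads $u=R_{O,V}\mathcal G(u)$. Let $\mathcal U_\ell$ be the set of all $R\in\mathcal L(X',X)$ for which there is $u\in X$ with
$$
u=R\,\mathcal G(u),\qquad\mathrm{Id}-R\,\mathcal G'(u)\text{ invertible},\qquad\mathcal E(u)<-\ell .
$$
By the implicit function theorem, $\mathcal U_\ell$ is open.

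We need the following case of a theorem of Dal Maso \& Malusa \cite{DM}, which extends the construction of Cioranescu \& Murat \cite{CM}.

\begin{theorem}[\cite{DM}]\label{holes}
Let $O\subset\R^3$ be bounded and open, and let $0\le V\in L^\infty(O)$ have compact support in $O$. For large $m$, consider the cubes of the grid of side $1/m$ on which $V$ has positive integral. From each of them remove the concentric closed ball whose capacity, relative to the inscribed ball, equals that integral. Call the remaining part of $O$ by $O^m$. Then, for each $\xi\in H^{-1}(O)$, the solutions of $-\Delta v=\xi$ in $H_0^1(O^m)$ converge weakly in $H_0^1(O)$ to the solution of $-\Delta v+Vv=\xi$ in $H_0^1(O)$.
\end{theorem}

\begin{lemma}\label{insert}
Let $O\subset B$ be a smooth domain, let $B'$ be a ball with closure in $O$, and let $\ell,\eps>0$. Then one can remove from $O$ finitely many disjoint closed balls contained in $B'$ so that the remaining domain $O'$ satisfies $R_{O'}\in\mathcal U_\ell$ and $\|R_{O'}-R_O\|<\eps$.
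\end{lemma}

\begin{proof}
Let $y$ be the centre of $B'$. Translate the shell $\Sigma_r$, the potential $V$ and the solution $u$ of Lemma \ref{shell} so that they are centred at $y$, and extend $V$ and $u$ by zero. Let
$$
\widetilde O=\big(O\setminus\overline{B_{3r}(y)}\big)\cup\Sigma_r .
$$
Then $u$ solves \eqref{withV} in $\widetilde O$. It is still nondegenerate, because on the outer part the linearized equation is $-\Delta v+(1+\phi_u)v=0$. Since $R_{\widetilde O,V}$ is compact, it follows that $R_{\widetilde O,V}\in\mathcal U_\ell$.

For $\xi\in X'$, every weak limit of $R_{\widetilde O,V}\xi$ as $r\to0$ lies in $H_0^1(O)$ and solves $-\Delta v=\xi$ in $O\setminus\{y\}$. A point has zero capacity, so this limit is $R_O\xi$. Fix $r$ with $B_{4r}(y)\subset B'$ and $\|R_{\widetilde O,V}-R_O\|<\eps$.

Next let $V^m=V+m1_{B_{3r}(y)\setminus\Sigma_r}$. Every weak limit of $R_{O,V^m}\xi$ as $m\to\infty$ vanishes a.e.\ outside the smooth set $\widetilde O$. So it lies in $H_0^1(\widetilde O)$, and it equals $R_{\widetilde O,V}\xi$. For large $m$, therefore, $R_{O,V^m}\in\mathcal U_\ell$ and $\|R_{O,V^m}-R_O\|<\eps$. Both conditions are open, so Theorem \ref{holes}, applied to one such $V^m$, gives $O'$.
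\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Choose balls $B'_m$ with disjoint closures contained in $B$, shrinking to a point $e\in\partial B$. Start from $O_0=B$ and apply Lemma \ref{insert} successively in $B_1',B_2',\dots$, with $\ell=m$ at step $m$. This gives decreasing domains $O_m$ with $R_{O_m}\in\mathcal U_m$. The sets $\mathcal U_m$ are open, so the successive errors can be taken so small that $R_{O_m}$ converges to an operator $R\in\bigcap_m\mathcal U_m$.

Let $\Omega=\bigcap_mO_m$. It is $B$ with disjoint closed balls removed, and these accumulate only at $e$. So $\Omega$ is a bounded domain, equal to the interior of its closure, and $\partial\Omega$ is smooth away from $e$. By Hardy's inequality, any $v\in H^1(\R^3)$ is a limit of its products with cut-offs vanishing near $e$. If $v=0$ a.e.\ outside $\overline\Omega$, these products lie in $H_0^1(\Omega)$, and hence so does $v$. Thus $a=\dist(\cdot,\Omega)$ satisfies $(a_1)$ with $k=1$.

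For $\xi\in X'$, the function $R\xi\in H_0^1(B)$ vanishes on all the holes and solves $-\Delta v=\xi$ in $\Omega$. Hence $R=R_\Omega$. For every $m$ there is therefore a solution $u_m$ of $(P)_{\infty,\{1\}}$ with $J(u_m)=\mathcal E(u_m)<-m$. It is nonzero and nonnegative, so it is positive in $\Omega$ by elliptic regularity and the strong maximum principle.
\end{proof}

\end{document}
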